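\documentclass[a4paper,reqno,oneside,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[top=2.5cm,bottom=2.5cm,outer=3cm,inner=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Making a random graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Allen, B\"ottcher, Kohayakawa, Naves
and Person that, in the $(1:b)$ Maker-Breaker game on $E(K_n)$, Maker can claim
a subgraph of $\Gamma=G(n,p)$ with at least $(1-\eps)pn$ edges at each vertex
and at least $(1-\eps)p^3n^2/2$ edges inside each neighbourhood of~$\Gamma$.
Maker plays greedily with respect to the conditional expectation of a single
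potential function. The proof also relaxes the condition on the bias from
$b\le10^{-24}\eps^6/p$ to $b\le\eps/(20p)$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

We study how much of a random graph Maker can secure in a biased game on the
complete graph. Results of this kind turn resilience theorems for $G(n,p)$ into
winning strategies. Our aim is to give a simple proof of one such result.

In the $(1:b)$ \emph{Maker-Breaker game} on a finite board~$X$, two players
take turns claiming unclaimed elements of~$X$. Maker starts and claims at most
one element per turn, while Breaker claims at most~$b$. The number~$b$ is the
\emph{bias}. When $X=E(K_n)$, Maker tries to build a graph with a prescribed
property, and the basic question, raised by Chv\'atal and
Erd\H{o}s~\cite{ChvErd}, is how large a bias she can overcome.

Bednarska and {\L}uczak~\cite{BedLuc} answered this question, up to a constant
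factor, for the property of containing a fixed graph. They showed that by
playing at random Maker obtains most edges of a random graph. For spanning
structures she must also avoid heavy losses at any single vertex. Ferber,
Krivelevich and Naves~\cite{FKN} achieved this by exposing the random graph
during the game, in an order which depends on Breaker's moves. Control of the
degrees does not guarantee a triangle factor, however, because deleting a small
proportion of the edges at each vertex of a sparse random graph can empty a
whole neighbourhood. The main result of Allen, B\"ottcher, Kohayakawa, Naves
and Person~\cite{ABKNP} is that Maker can protect the neighbourhoods too.

\begin{theorem}[Theorem 1.2 in \cite{ABKNP}]\label{thm:ABKNP}
Let $\eps\in(0,1)$, $p\ge10^8\eps^{-2}n^{-1/2}$ and
$b\le10^{-24}\eps^6p^{-1}$. In the $(1:b)$ game on $E(K_n)$, Maker has a
randomised strategy which generates $\Gamma=G(n,p)$ and with high probability
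claims a graph $G\subseteq\Gamma$ such that
\begin{equation}\label{eq:goal}
  \deg_G(v)\ge(1-\eps)pn
  \quad\text{and}\quad
  e\big(G[N_\Gamma(v)]\big)\ge(1-\eps)p^3n^2/2
  \quad\text{for every vertex $v$.}
\end{equation}
\end{theorem}

Combining this with the sparse blow-up lemmas of~\cite{SparseBU}, they deduced
that for each $D\ge2$ Maker can build a graph containing all $n$-vertex graphs
of maximum degree at most~$D$ against a bias of order $(n/\log n)^{1/D}$.
Liebenau and Nenadov~\cite{LieNen} used Theorem~\ref{thm:ABKNP}, allowing
$\eps$ to depend on~$n$, to find the order of the threshold bias of the
$K_r$-factor game for $r\ge4$. These deductions need only the statement of the
theorem, and we do not repeat them.

In the proof in~\cite{ABKNP}, which is the only one we know of, Maker
alternates between two auxiliary games, one for degrees and one for
neighbourhoods. A third player models the exposure of~$\Gamma$ and the growth
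of the neighbourhoods. (This device has recently been applied to rainbow games
by Barkey et al.~\cite{Rainbow}.) The second game sees a pair only once it is
known to lie in a neighbourhood. Breaker's pairs are therefore split into three
classes according to when he claimed them, and the earliest ones are controlled
through a stopped process and sets of exceptional vertices. A final round of
exposure then bounds the number of edges of~$\Gamma$ among his pairs.

\subsection*{Our results}

We prove the following stronger form of Theorem~\ref{thm:ABKNP}.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$, $n^{-1/2}\le p\le1$ and $b\le\eps/(20p)$. In the $(1:b)$
game on $E(K_n)$, Maker has a strategy, using a random graph $\Gamma=G(n,p)$
hidden from Breaker, with the following property. Against any strategy of
Breaker, she claims a graph $G\subseteq\Gamma$ which satisfies~\eqref{eq:goal}
with probability at least $1-6n\exp(-\eps^2pn/3600)$.
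\end{theorem}

The hypotheses of Theorem~\ref{thm:ABKNP} imply those of
Theorem~\ref{thm:main}, and give $\eps^2pn\ge10^8\sqrt n$. The probability of
failure is then at most $6n\exp(-10^4\sqrt n)$. Thus Theorem~\ref{thm:ABKNP}
follows in full, also when $\eps$ depends on~$n$.

Two ingredients of our proof are borrowed. Querying pairs until an edge
of~$\Gamma$ turns up is the method of~\cite{FKN,ABKNP}. Playing greedily with
respect to an exponential potential goes back to Erd\H{o}s and
Selfridge~\cite{ErdSel} and Beck~\cite{Beck82,Beck}, and a potential of this
type also drives the auxiliary games of~\cite{ABKNP}. The new point is to
define the potential in terms of the whole of~$\Gamma$, including the part
nobody has seen yet, and to let Maker play by its conditional expectation. The
protected sets then never change. This removes the auxiliary games, the
classification of Breaker's pairs, the stopped process and the final exposure.

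\subsection*{Organisation}

Section~\ref{sec:prelim} lists the standard inequalities we use, and
Section~\ref{sec:outline} explains the idea. In Section~\ref{sec:game} we
define and analyse Maker's strategy on an arbitrary board. We specialise
to~$K_n$ and obtain Theorem~\ref{thm:main} in Section~\ref{sec:maker}.

\subsection*{Notation}

We identify a graph on $[n]$ with its edge set. The neighbourhood of~$v$
in~$\Gamma$ is $N_\Gamma(v)$, and $e(G[U])$ is the number of edges of~$G$
inside~$U$. A \emph{$p$-random} subset of~$X$ contains each element
independently with probability~$p$.

\section{Preliminaries}
\label{sec:prelim}

Besides Markov's inequality, the only result we quote is Chernoff's bound, in
the form of \cite[Corollary~2.3]{JLR}.

\begin{lemma}\label{lem:chernoff}
If $Z$ is a binomial random variable with mean~$\mu$ and $0<\delta\le1$, then
\[\Prob\big[|Z-\mu|\ge\delta\mu\big]\le2\exp(-\delta^2\mu/3)\,.\]
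\end{lemma}

We also use that, by convexity, $\exp(z)\le1+2z$ and $2^{-4z}\le1-2z$ for
$0\le z\le\frac14$.

\section{Outline of the strategy}
\label{sec:outline}

Think of $\Gamma$ as drawn in advance but unknown to both players. Maker
queries pairs until she finds an edge of~$\Gamma$, and claims it. Breaker has
to guess, so on average his reply takes at most $bp\le\delta$ edges
of~$\Gamma$, where $\delta$ is small. We want a similar ratio of losses to
gains at every vertex and inside every neighbourhood. To this end we attach a
number to each of these $2n$ sets of pairs. It is doubled whenever Breaker
takes an edge of~$\Gamma$ in the set, and multiplied by $1-2\delta$ whenever
Maker does. The potential is the sum of these numbers.

Maker knows neither the neighbourhoods nor which of Breaker's pairs are edges,
so she cannot evaluate the potential. She can, however, compute the expected
sum of the numbers of all sets containing a given pair, and she queries a pair
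for which this is largest. Nothing available to Breaker is worth more, so in
expectation her move pays for his reply.

There is one exception. When Maker claims an edge at~$v$, Breaker learns
something about $N_\Gamma(v)$ before he replies, and her estimate for this
neighbourhood is out of date. We therefore multiply the number of this
neighbourhood by $1-2\delta$ on these occasions as well, which on average
offsets any reply. In effect we credit the neighbourhood with about $pn$ extra
edges. It contains about $p^3n^2/2$ edges, so this is affordable when
$p\ge n^{-1/2}$.

\section{\texorpdfstring{A game in the dark \\ {\it In which Maker defends sets
that she cannot see}}{A game in the dark}}
\label{sec:game}

Let $\Gamma$ be a $p$-random subset of a finite board~$X$, hidden from Breaker.
A \emph{target} is a pair $(S,A)$, where $S\subseteq X$ is a fixed set and
$A\subseteq X\setminus S$ is a set determined by $\Gamma\cap S$. The example to
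keep in mind is that $S$ consists of the pairs at a vertex~$v$, and $A$ of the
pairs inside $N_\Gamma(v)$.

\begin{lemma}\label{lem:dark}
Let $(S_1,A_1),\dots,(S_k,A_k)$ be targets, let $t>0$, and suppose that
$bp\le\delta\le\frac14$. Maker has a strategy in the $(1:b)$ game on~$X$ which,
against any strategy of Breaker, claims a set $G\subseteq\Gamma$ such that with
probability at least $1-k2^{-t}$ we have
\[
  \big|A_i\cap(\Gamma\setminus G)\big|
  \le4\delta\big|(A_i\cup S_i)\cap\Gamma\big|+t
  \qquad\text{for all $i\in[k]$.}
\]
\end{lemma}

\begin{proof}
Maker will look at $\Gamma$ only by \emph{querying} whether single elements
belong to it. An element is \emph{free} if it has been neither queried nor
claimed. The \emph{history}~$h$ is the record of all queries, answers and moves
so far, and Breaker may see all of it. Fix a strategy of Breaker. By
conditioning on his random choices, if any, we may take it to be deterministic.
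Every query and move will be determined by the earlier answers. Hence,
given~$h$, the unqueried elements lie in~$\Gamma$ independently with
probability~$p$.

Let $G$ and $B$ be the sets claimed so far by Maker and Breaker. Define the
random variables
\[
  W_i=2^{|A_i\cap\Gamma\cap B|}\,(1-2\delta)^{|(A_i\cup S_i)\cap G|}
  \qquad\text{and}\qquad
  \Phi=\sum_{i=1}^kW_i\,,
\]
and give each free element~$x$ the \emph{weight}
\[
  w(x)=\Exp\Big[\sum_{i\colon x\in A_i}W_i\;\Big|\;h\Big]\,,
\]
which Maker can compute from~$h$ alone. She plays in \emph{steps}. In each step
she queries a free element~$x$ of maximum current weight, breaking ties by a
fixed rule. If $x\notin\Gamma$, the step ends and it is still her turn. If
$x\in\Gamma$, she claims~$x$, Breaker replies, and the step ends. She stops
when no free element remains, which happens after at most $|X|$ steps. Any
later moves are arbitrary, and we do not count them in $G$ or~$B$.

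\begin{claim}\label{cl:step}
If a step starts with history~$h$ and changes $\Phi$ to~$\Phi'$, then
$\Exp[\Phi'\mid h]\le\Exp[\Phi\mid h]$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $x$ be the queried element, and let $F$ be the set of free elements which
Breaker will claim in reply if $x\in\Gamma$. Both are determined by~$h$. We
have $x\notin F$ and $|F|\le b$, and $w(y)\le w(x)$ for all $y\in F$.

Fix $i$, and let $\Exp_i$ denote expectation conditional on both $h$ and
$\Gamma\cap(S_i\cup B)$, where $B$ is taken at the start of the step. This
conditioning determines $A_i$ and~$W_i$, and hence also
\[
  a_i=|A_i\cap\{x\}|\qquad\text{and}\qquad c_i=|A_i\cap F|\,.
\]
The free elements outside~$S_i$, among them those of $A_i\cap F$, still lie
in~$\Gamma$ independently with probability~$p$. We show that the value $W_i'$
of $W_i$ after the step satisfies
\begin{equation}\label{eq:step}
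  \Exp_i[W_i']\le W_i\big(1+2p(pc_i-\delta a_i)\big)\,.
\end{equation}
If $x\notin\Gamma$, then $W_i'=W_i$. If $x\in\Gamma$, then Breaker's reply
multiplies $W_i$ by $2^{|A_i\cap F\cap\Gamma|}$, a factor whose conditional
mean is $(1+p)^{c_i}\le1+2pc_i\le1+2\delta$. So for $x\notin S_i$ we have
\[
  \Exp_i[W_i']\le W_i\big(1-p+p(1-2\delta a_i)(1+2pc_i)\big)\,,
\]
which implies~\eqref{eq:step}. For $x\in S_i$, the conditioning decides whether
$x\in\Gamma$. Thus either $W_i'=W_i$, or
$\Exp_i[W_i']\le(1-2\delta)(1+2\delta)W_i\le W_i$. Since $a_i=0$ in this case,
\eqref{eq:step} holds again.

Now take expectations in~\eqref{eq:step} conditional on~$h$ only, and sum
over~$i$. By the definition of the weights, this gives
\[
  \Exp[\Phi'-\Phi\mid h]
  \le2p\Big(p\sum_{y\in F}w(y)-\delta w(x)\Big)
  \le2p(pb-\delta)w(x)\le0\,.\qedhere
\]
\end{proof}

Initially $\Phi=k$, so by Claim~\ref{cl:step} the final value of~$\Phi$ has
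expectation at most~$k$. By Markov's inequality it is at most $2^t$ with
probability at least $1-k2^{-t}$. When Maker stops, every element has been
queried or belongs to Breaker, so $\Gamma\cap B=\Gamma\setminus G$. As
$G\subseteq\Gamma$ and $1-2\delta\ge2^{-4\delta}$, the event $\Phi\le2^t$
implies
\[
  2^{|A_i\cap(\Gamma\setminus G)|-4\delta|(A_i\cup S_i)\cap\Gamma|}
  \le W_i\le2^t
\]
for every~$i$, as required.
\end{proof}

\section{Keeping most of a random graph}
\label{sec:maker}

It remains to choose the targets and count the edges of~$\Gamma$ in them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=\eps/20$, so that the permitted probability of failure is
$6n\exp(-\delta^2pn/9)$. We may assume $\delta pn\ge2$, since otherwise this
exceeds~$1$. Note also that $pn\le p^3n^2$.

Let $X=E(K_n)$, so that $\Gamma=G(n,p)$. For each vertex~$v$, let $E_v$ be the
set of pairs containing~$v$, and put $d_v=\deg_\Gamma(v)$ and
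$T_v=e\big(\Gamma[N_\Gamma(v)]\big)$. Maker plays the strategy of
Lemma~\ref{lem:dark}, with $t=\delta pn$, for the $2n$ targets
$(\emptyset,E_v)$ and $\big(E_v,\binom{N_\Gamma(v)}{2}\big)$. With probability
at least $1-2n2^{-\delta pn}$, every vertex~$v$ then satisfies
\begin{equation}\label{eq:kept}
  \deg_G(v)\ge(1-4\delta)d_v-\delta pn
  \quad\text{and}\quad
  e\big(G[N_\Gamma(v)]\big)\ge(1-4\delta)T_v-4\delta d_v-\delta pn\,.
\end{equation}

The degree $d_v$ is binomial with mean $p(n-1)\ge pn/3$. By
Lemma~\ref{lem:chernoff} and $\delta pn\ge2$, except with probability at most
$2\exp(-\delta^2pn/9)$ we have
\begin{equation}\label{eq:deg}
  (1-2\delta)pn+1\le d_v\le(1+\delta)pn\,.
\end{equation}
Given any outcome of $N_\Gamma(v)$ satisfying~\eqref{eq:deg}, the variable
$T_v$ is binomial with mean
$p\binom{d_v}{2}\ge(1-2\delta)^2p^3n^2/2\ge pn/3$. So, except with conditional
probability at most $2\exp(-\delta^2pn/9)$, we have
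\begin{equation}\label{eq:tri}
  T_v\ge(1-\delta)(1-2\delta)^2p^3n^2/2\ge(1-5\delta)p^3n^2/2\,.
\end{equation}

By the union bound, \eqref{eq:kept}, \eqref{eq:deg} and~\eqref{eq:tri} hold for
all~$v$ with probability at least $1-6n\exp(-\delta^2pn/9)$. Together they give
$\deg_G(v)\ge(1-7\delta)pn$ and
\[
  e\big(G[N_\Gamma(v)]\big)
  \ge(1-9\delta)p^3n^2/2-11\delta pn/2
  \ge(1-20\delta)p^3n^2/2\,,
\]
which proves~\eqref{eq:goal}.
\end{proof}

We close with two variations. First, Breaker may be allowed to start. His
opening move raises the expectation of each $W_i$ from $1$ to at most
$(1+p)^b\le2$, so the bounds on the probability of failure at most double.
Second, the board may be the edge set of any $n$-vertex graph. Suppose that
$bp\le\frac14$, and use only the $n$ targets given by the stars of this graph.
Then Lemma~\ref{lem:dark} shows that, with probability at least $1-1/n$, Maker
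misses at most $4bp\deg_\Gamma(v)+2\log_2n$ edges of~$\Gamma$ at every
vertex~$v$. This recovers the connection with local resilience found
in~\cite{FKN}.

\end{document}
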